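\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\Pro}{\mathbb P}
\newcommand{\ca}{\mathcal A}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cj}{\mathcal J}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\cp}{\mathcal P}
\newcommand{\crr}{\mathcal R}
\newcommand{\cs}{\mathcal S}
\newcommand{\cw}{\mathcal W}
\newcommand{\cx}{\mathcal X}
\newcommand{\dw}{\dot W}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm i}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
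\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Densities for degenerate stochastic reaction-diffusion systems]
{Absolute continuity and H\"ormander's theorem for degenerate stochastic
reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of stochastic heat equations on $\R^d$ with constant initial
datum and no ellipticity. For $d\ge2$ and isotropic noise we prove that the
solution at a point has a density if and only if its covariance matrix is
invertible. In every dimension we obtain a density under a parabolic bracket
condition at a single point. This condition is weaker than H\"ormander's, and it
is necessary for analytic coefficients. For additive space-time white noise and
Lipschitz drift, it implies that the density is smooth.
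\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the following system of stochastic heat equations,
for an unknown $u$ with values in $\R^n$:
\begin{equation}\label{eq:spde}
\frac{\partial u}{\partial t}=\frac12\Delta u+f(u)+\sum_{i=1}^m\si_i(u)\,\dw^i,
\qquad t\in[0,T],\ x\in\R^d .
\end{equation}
The noises $\dw^i$ are independent, Gaussian, white in time and homogeneous in
space. The coefficients are smooth. They are either globally Lipschitz, or the
noise is additive and $f$ obeys the half-Lipschitz condition
\begin{equation}\label{eq:half}
e\cdot f'(z)e\le\kappa|e|^2,\qquad z,e\in\R^n .
\end{equation}
The fields $\si_i$ need not span $\R^n$ anywhere. A typical example is the
FitzHugh--Nagumo system $f(z)=(z_1-z_1^3-z_2,\ z_1-z_2)$ with noise in the first
component, where randomness reaches the second component only through the
reaction term. We want to decide when $u(t,x)$ has a density.

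For stochastic differential equations this question is answered by
H\"ormander's theorem \cite{Ho}, for which Malliavin calculus was created. For
stochastic \textsc{pde}s the closest contributions fall into three groups.

\begin{enumerate}[wide,labelindent=0pt,label=(\alph*)]
\item For one equation, Pardoux and Zhang \cite{PZ} found a necessary and
sufficient condition for absolute continuity. Smoothness is studied in
\cite{BP,MN}, and sharp criteria on the whole space are given in \cite{CHN,CH}.
Non-Lipschitz drifts are handled in \cite{MQ} on bounded domains, and on $\R^d$
by Salins and Tindel \cite{ST}, whose article is our starting point.

\item For systems, densities are known under ellipticity \cite{DKN}, and on the
set where the $\si_i$ span $\R^n$ \cite{EN}. In these results, as in the scalar
ones, the drift plays no part in creating the density.

\item Bracket conditions are available for parabolic equations driven by finitely
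many Brownian motions, with polynomial nonlinearities \cite{BM,HM,GH}. They are
formulated in the infinite dimensional state space. For equations driven by the
Brownian sheet, Nualart and Sanz \cite{NS} discovered that covariant derivatives
can take the place of Lie brackets.
\end{enumerate}

Our first result settles the question when $d\ge2$, the noise is isotropic and
$u(0,\cdot)$ is a constant $z_0$. Theorem~\ref{thm:dich} states that
\begin{equation}\label{eq:dich}
u(t,x)\text{ has a density}\quad\Longleftrightarrow\quad
\det\operatorname{Cov}(u(t,x))\neq0 .
\end{equation}
More generally, every finite dimensional distribution of $u$ is absolutely
continuous on the affine space that it spans. No nondegeneracy or analyticity is
assumed. Nothing of this kind holds for diffusions, which may live on a sphere or
have laws with both an atom and a continuous part.

Our second result is a criterion that can be read from the coefficients. Let
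$\cw$ be the smallest linear space of vector fields which contains
$\si_1,\dots,\si_m$ and satisfies
\[
X,Y\in\cw\quad\Longrightarrow\quad X'Y\in\cw
\quad\text{and}\quad[f,X]:=X'f-f'X\in\cw .
\]
The condition is
\begin{equation}\label{eq:H}
\cw(z_0):=\{X(z_0):X\in\cw\}=\R^n .
\end{equation}
The space $\cw$ is a Lie algebra and contains the Stratonovich correction, so
\eqref{eq:H} follows from the parabolic H\"ormander condition at $z_0$.
Theorem~\ref{thm:hor} shows that \eqref{eq:H} yields a density in every
dimension. The initial datum only has to converge to $z_0$ \emph{at spatial
infinity}. For analytic coefficients and constant data the condition is also
necessary, so that \eqref{eq:dich} then holds for $d=1$ as well.
Theorem~\ref{thm:smooth} shows that the density is smooth for additive space-time
white noise, Lipschitz drift and constant data. For instance, let $m=1$,
$\si_1=(1,0,0)$, $z_0=(0,1,0)$, and let $f$ be $z_1(0,-z_3,z_2)$ times a cutoff
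equal to one near $z_0$. The diffusion with these coefficients stays on a
cylinder, whereas $u(t,x)$ has a smooth density on $\R^3$.

Two examples mark the limits of these statements. The density in \eqref{eq:dich}
may belong to no $L^p$ with $p>1$ (Example~\ref{ex:Lp}). For periodic initial
data there may be no density even if H\"ormander's condition holds everywhere
(Example~\ref{ex:per}). We leave two questions open: \eqref{eq:dich} for
non-analytic coefficients when $d=1$ or the noise is not isotropic, and
smoothness under \eqref{eq:H} outside the setting of Theorem~\ref{thm:smooth}.

Let us describe the method and the plan of the paper. In \cite{ST}, as in most of
the literature, the noise is perturbed close to $(t,x)$ and the drift is an error
term. We perturb the noise very far from $x$ instead. After the preliminaries of
Section~\ref{sec:prelim}, we show in Section~\ref{sec:range} that such a
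perturbation travels to $(t,x)$ at high speed, and therefore feels only the
average of $f'(u)$. This average can be modified along the way without affecting
the Malliavin matrix. We obtain \emph{deterministic} vectors in the range of that
matrix. Section~\ref{sec:dich} proves that for $d\ge2$ they exhaust the range.
In dimension one only modifications of total frequency zero are felt. In
Section~\ref{sec:hor} we prove that these suffice under \eqref{eq:H}, by showing
that a nilpotent model obeys no polynomial constraint. The same fact gives a
Liouville theorem, and then smoothness, in Section~\ref{sec:smooth}.
Exponentially growing perturbations are inspired by inverse problems \cite{SU},
and nilpotent approximation is a classical tool going back to \cite{RS}.

\section{Setting and preliminary estimates}\label{sec:prelim}

\subsection{Assumptions}
The following hypotheses are in force throughout.

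\begin{assumption}\label{as:noise}
Each $\dw^i$ has covariance $\delta(t-s)\Lambda(x-y)$, where $\Lambda$ is a
nonnegative and nonnegative definite tempered measure. Its spectral measure has a
density $\mu$, and for some $\eta\in(0,1)$ and $c,\nu>0$,
\[
\int_{\R^d}\frac{\mu(\xi)\,d\xi}{(1+|\xi|^2)^{1-\eta}}<\infty,
\qquad \mu(\xi)\ge c\,(1+|\xi|)^{-\nu}.
\]
\end{assumption}

We call the noise isotropic if $\mu$ is radial. Space-time white noise for $d=1$
and the Riesz kernels $|x|^{-\beta}$, $0<\beta<2\wedge d$, are examples.

\begin{assumption}\label{as:coef}
The maps $f,\si_i:\R^n\to\R^n$ are smooth. The derivatives of $\si_i$ of order at
least one are bounded, and all derivatives of $f$ have polynomial growth.
Moreover, either \emph{(a)} $f'$ is bounded, or \emph{(b)} the $\si_i$ are
constant and \eqref{eq:half} holds for some $\kappa\ge0$.
\end{assumption}

\begin{assumption}\label{as:init}
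The initial datum $u_0$ is deterministic and continuous, and $u_0(x)\to z_0$ as
$|x|\to\infty$.
\end{assumption}

Solutions are mild solutions in the It\^o sense \cite{Da}. We write $U$ for the
solution with constant initial datum $z_0$, and $\si$ for the matrix with columns
$\si_i$. We set $\cl=\partial_t-\frac12\Delta$, and denote by $G_t$ the heat
kernel, by $P_t$ the heat semigroup and by $\|\cdot\|_p$ the norm of
$L^p(\Omega)$, $p\ge2$. The $\si$-field is generated by the noise. We fix
distinct points $(t_j,x_j)\in(0,T]\times\R^d$, $1\le j\le j_*$, and study
\begin{equation}\label{eq:vector}
\mathbf u=\big(u(t_1,x_1),\dots,u(t_{j_*},x_{j_*})\big).
\end{equation}

\subsection{Linear equations}
Let $\ch$ be the Hilbert space of the noise, with norm
\[
|h|_\ch^2=\int_0^T\!\!\iint h(s,y)\cdot h(s,y')\Lambda(y-y')\,dy\,dy'ds .
\]
For predictable fields $b,b_i$ with values in a Hilbert space, put
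\[
\cj(b,b_i)(r,x)=\int_0^r\!\!\int G_{r-s}(x-y)
\Big[b(s,y)\,dy\,ds+\sum_ib_i(s,y)W^i(ds\,dy)\Big].
\]
A field, or a family of fields, is \emph{tame} if for each $p$ its $L^p(\Omega)$
norms are uniformly bounded on $[0,T]\times\R^d$. A tame family is
\emph{evanescent} if it tends to zero in probability at every point. A
\emph{weight} is a function $\om(r,\cdot)=P_r\om_0$, with $\om_0\ge0$ of at most
exponential growth. For tame integrands it is known \cite{SS} that
\begin{equation}\label{eq:holder}
\|\cj(r,x)-\cj(r',x')\|_p\le C\big(|r-r'|+|x-x'|^2\big)^{\eta/4}.
\end{equation}
The next lemma is a variant of the weighted bounds in \cite{CH2}.

\begin{lemma}\label{lem:lin}
Let $\om$ be a weight. The constants below do not depend on it.
\begin{enumerate}[wide,labelindent=0pt,label=\emph{(\roman*)}]
\item If $\|b\|_p,\|b_i\|_p\le\om$, then $\|\cj(b,b_i)\|_p\le C\om$. If $b,b_i$
are tame and tend to zero in probability at almost every point, then $\cj(b,b_i)$
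is evanescent. Both claims also hold for the $\ch$-valued field
$(r,x)\mapsto(G_{r-\cdot}(x-\cdot)b_i)_{i\le m}$.
\item Let $a,a_i$ be predictable matrix fields. Suppose that they are uniformly
bounded, or that $a_i=0$, $a$ is tame and $e\cdot ae\le\kappa|e|^2$. For tame
$w_0$ the equation
\[
w=w_0+\cj(aw,a_iw)
\]
has a unique tame solution. If $\|w_0\|_{2p}\le\om$, then $\|w\|_p\le C\om$. If
$w_0$ is evanescent, so is $w$, even if $a$, $a_i$ and the realization of the
noise vary in the family.
\end{enumerate}
\end{lemma}

\begin{proof}
Assumption~\ref{as:noise} gives
$\int e^{-\tau|\xi|^2}\mu(\xi)d\xi\le C\tau^{\eta-1}$ for $\tau\le T$. By the
Brownian bridge identity, $y\mapsto G_{r-s}(x-y)\om(s,y)/\om(r,x)$ is a mixture of
translates of $G_{s(r-s)/r}$. Suppose that the $L^p$ norms of the integrands are
at most $e^{\lambda s}\om$, with $\lambda\ge1$. Since $\Lambda\ge0$, the
Burkholder and Minkowski inequalities yield
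\begin{equation}\label{eq:contr}
\|\cj(r,x)\|_p^2\le C\om(r,x)^2\!\int_0^r\! e^{2\lambda s}
\big(s^{\eta-1}+(r-s)^{\eta-1}\big)ds
\le C\lambda^{-\eta}e^{2\lambda r}\om(r,x)^2 .
\end{equation}
This computation and dominated convergence prove (i).

For bounded coefficients, \eqref{eq:contr} with $\lambda$ large shows that the
Picard series for $w$ converges geometrically, for the weight $1$ and for the
weight $\om$. If $w_0$ is evanescent, so is each term. In the other case
$\cl(w-w_0)=a(w-w_0)+aw_0$, and Kato's inequality gives
\[
|w-w_0|(r)\le\int_0^re^{\kappa(r-s)}P_{r-s}|aw_0|(s)\,ds .
\]
All the claims follow from this bound, existence being obtained by truncating $a$.
\end{proof}

\subsection{Malliavin calculus}
We use the notation of \cite{Nu} and four facts from Chapters 1 and 2 of that
book. Let $F$ be a random vector with components in $\D^\infty$ and Malliavin
matrix $\Gamma=\langle DF,DF\rangle_\ch$.
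\begin{itemize}
\item (Locality.) $DF=0$ almost surely on $\{F=0\}$.
\item (Stroock's formula.) If $\E[D^jF]=0$ for all $j\ge1$, then $F$ is constant.
\item If $\det\Gamma>0$ almost surely, then $F$ has a density.
\item If $(\det\Gamma)^{-1}$ has all moments, then this density is smooth.
\end{itemize}

Equation \eqref{eq:spde} has a unique tame solution. It satisfies
$u(t,x)\in\D^\infty$, and its derivatives are tame and solve the differentiated
equations. In case (a) this is the usual Picard argument \cite{Da,NQ,EN}. In case
(b) we replace $f-\kappa\,\mathrm{Id}$ by its Yosida approximations, as in
\cite{ST}. The resulting drifts satisfy (a) and \eqref{eq:half}. Their
derivatives converge locally uniformly, with uniform polynomial bounds. The
second case of Lemma~\ref{lem:lin}(ii), applied successively to the solutions and
their derivatives, shows that these are tame and Cauchy in every $L^p$. The
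closedness of $D$ gives the claim.

A \emph{control} is a bounded deterministic function
$g:[0,T]\times\R^d\to\mathbb C^m$. Given finitely many controls $g_a$, we replace
$\dw$ by $\dw+\sum_a\lambda_ag_a$ in \eqref{eq:spde}. For a set $I$ of indices,
$\partial_I$ denotes the formal derivative at $\lambda=0$ in the variables
$\lambda_a$, $a\in I$, and $u_I=\partial_Iu$. Thus $u_\emptyset=u$. For
$I\ne\emptyset$, the field $\partial_Ih(u)$ is the sum of
$h^{(j)}(u)(u_{I_1},\dots,u_{I_j})$ over the partitions of $I$, and $u_I$ is
defined recursively by
\begin{equation}\label{eq:var}
\cl u_I=\partial_If(u)+\partial_I\si(u)\dw
+\sum_{a\in I}\partial_{I\setminus a}\si(u)\,g_a,\qquad u_I(0)=0 .
\end{equation}
If $g\in C_c^\infty$, the lower bound on $\mu$ provides $h_g$ in the
complexification of $\ch$ such that $\langle k,h_g\rangle_\ch=\iint k\cdot g$ for
all $k$. For real $g$ these elements are dense in $\ch$. We write $D_g$ for the
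derivative along $h_g$. By uniqueness in \eqref{eq:var}, we have
$u_I=(\prod_{a\in I}D_{g_a})u$ for controls in $C_c^\infty$.

\begin{lemma}\label{lem:var}
The fields $u_I$ and $Du_I$ are tame, and multilinear in the controls.
\begin{enumerate}[wide,labelindent=0pt,label=\emph{(\roman*)}]
\item If $a\in I$ and $|g_a|\le\om$ for a weight $\om$, then $\|u_I\|_p\le C\om$.
The constant depends on the controls only through the supremum norms of the other
ones.
\item If the controls and the initial data converge boundedly and pointwise, then
$u_I(r,y)$ and $Du_I(r,y)$ converge in every $L^p$ to the fields associated with
the limits.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:var} is of the type in Lemma~\ref{lem:lin}(ii), with
$a=f'(u)$ and $a_i=\si_i'(u)$. Its sources involve only the $u_K$ with
$K\subsetneq I$, and each source has exactly one factor carrying a given index.
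The equation for $Du_I$ is similar, with the extra term
$G_{r-\cdot}(x-\cdot)\partial_I\si(u)$. Induction on $I$ and H\"older's
inequality give tameness and (i). For (ii), the difference of two solutions of
\eqref{eq:spde} solves a linear equation of the same type with evanescent $w_0$.
By induction, so do the differences of the derivatives.
\end{proof}

\section{Range of the Malliavin matrix}\label{sec:range}

In this section we find a deterministic subspace in the range of the Malliavin
matrix of $\mathbf u$. A \emph{plane wave} is a control $c(s)e^{\ii\xi\cdot y}$
with $c\in C_c^\infty((0,T);\R^m)$. For a finite family $J$ of plane waves, let
$\xi_J$ be the sum of their frequencies, and set
\[
B_J(r)=\E[\partial_Jf'(U)(r,0)],\qquad b_{J,i}(r)=\E[\partial_J\si_i(U)(r,0)],
\qquad A(r)=\E[f'(U(r,0))].
\]
These functions are continuous by \eqref{eq:holder}. Let $\Phi(t,s)$ be the
resolvent of $\dot e=A(t)e$.

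We use two conventions. In the \emph{restricted} one, $J$ is admissible if
$\xi_J=0$. In the \emph{full} one, which is allowed only when $d\ge2$ and the
noise is isotropic, every $J$ is admissible.

\begin{definition}\label{def:E}
Consider the admissible families $J$ supported in the time interval $(0,r)$. Let
$\ca_r$ be the span of the $B_J(r)$ with $J\ne\emptyset$. Let $\Sigma_r$ be the
span of the $b_{J,i}(r)$, the empty family included. Let $E_t$ be the span of
\begin{equation}\label{eq:chain}
\Phi(t,r_q)B_q\Phi(r_q,r_{q-1})\cdots B_1\Phi(r_1,r_0)\,b ,
\end{equation}
where $q\ge0$, $0<r_0<\dots<r_q<t$, $B_l\in\ca_{r_l}$ and $b\in\Sigma_{r_0}$.
\end{definition}

These spaces are stable under conjugation, and we identify them with real spaces.
The family $\Phi(0,r)E_r$ is nondecreasing and left continuous. Hence it is
constant on each interval $(s_k,s_{k+1}]$ of a finite partition of $(0,T]$. By
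the definition,
\begin{equation}\label{eq:inv}
\Sigma_r\subset E_r\quad\text{and}\quad\ca_rE_r\subset E_r,
\qquad r\in(s_k,s_{k+1}).
\end{equation}

\begin{proposition}\label{prop:range}
Adopt either convention. Suppose that $Du(t_j,x_j)\in E_{t_j}\otimes\ch$ almost
surely for every $j$. Then the range of the Malliavin matrix $\Gamma$ of
$\mathbf u$ is almost surely $E_{t_1}\times\dots\times E_{t_{j_*}}$.
\end{proposition}

\subsection{Strategy}
Choose a unit vector $\theta$ such that the pairs $(t_j,\theta\cdot x_j)$ are
distinct, and label them in decreasing lexicographic order. Fix $j$, write
$t=t_j$, and translate space so that $x_j=0$. Fix a vector $\mathbf e$ of the
form \eqref{eq:chain}, with $B_l=B_{J_l}(r_l)$ and $b=b_{J_0,i}(r_0)$. We may
assume that
\begin{equation}\label{eq:perp}
\xi_{J_l}\cdot\theta=0,\qquad 0\le l\le q .
\end{equation}
This is clear in the restricted convention. In the full one, rotating all the
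frequencies of $J_l$ does not change $B_{J_l}$ or $b_{J_l,i}$.

Let $J$ be the disjoint union of the $J_l$. Take a nonzero $\chi\ge0$ in
$C_c^\infty(0,1)$, and put $\chi_l(r)=\chi((r-r_l)/\tau)$. Here $\tau$ is so small
that the windows $[r_l,r_l+\tau]$ are disjoint and contained in $(0,t)$. Let
$\vartheta\in C_c^\infty(\R^d)$ equal one on the ball of radius $t+1$. For a large
speed $v$, define a path and a weight by
\[
X_r=v(t-r)\theta,\qquad
\om_v(s,y)=\exp\big(v\,\theta\cdot y+\tfrac12v^2(s-t)\big).
\]
We apply to $u$ the following controls, which belong to $C_c^\infty$:
\begin{align*}
g_a(s,y)&=c_a(s)e^{\ii\xi_a\cdot y}\,\chi_l(t-\theta\cdot y/v)\,\vartheta(y/v),
\qquad a\in J_l,\\
g_*(s,y)&=\om_v(s,y)\,\chi_0(s)\,\vartheta(y/v)\,e_i ,
\end{align*}
where $e_i$ is the $i$th basis vector of $\R^m$. The control $g_*$ launches a
perturbation along $X$. The controls of $J_l$ act beforehand on the region that
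$X$ crosses during window $l$. For $I\subset J$ and $r\le t$, set
\[
w_I(r,y)=\frac{u_{I\cup*}}{\om_v}(r,y+X_r).
\]
By Lemma~\ref{lem:var}(i), these fields are tame uniformly in $v$. We have
\[
G_{r-s}(x-y)\,\om_v(s,y)=\om_v(r,x)\,G_{r-s}\big((x-X_r)-(y-X_s)\big).
\]
Therefore \eqref{eq:var} turns into
\begin{multline}\label{eq:w}
\cl w_I=\sum_{K\subset I}\big[\partial_Kf'(u)+\partial_K\si'(u)\dw\big]
w_{I\setminus K}+\partial_I\si_i(u)\,\chi_0\,\vartheta(\cdot/v)\\
+\sum_{a\in I}\sum_{K\subset I\setminus a}\big[\partial_K\si'(u)g_a\big]
w_{I\setminus(K\cup a)} ,
\end{multline}
where $\si'g=\sum_k\si_k'g^k$. All coefficients and the noise are evaluated at
$(r,y+X_r)$. The noise seen in this frame has the same law as $\dw$. We shall
prove that $w_J(t,0)$ is asymptotically constant in the weak sense, and that its
mean is nearly a multiple of $\mathbf e$.

\subsection{Decorrelation and averaging}
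Fix $(r,y)$ with $r\le t$, and let $x_v=y+X_r$. For a random variable $F$, let
$F^v$ be the same functional of the translated noise $\dw(\cdot,x_v+\cdot)$.

\begin{lemma}\label{lem:decor}
For every $F\in L^2(\Omega)$ and $I\subset J$, we have
$\operatorname{Cov}(F^v,w_I(r,y))\to0$ as $v\to\infty$.
\end{lemma}

\begin{proof}
Take a real $g\in C_c^\infty$ with $|h_g|_\ch=1$, and add the control
$g_\circ=g(\cdot,\cdot-x_v)$. Then $D_{g_\circ}w_I=w_{I\cup\circ}$ solves
\eqref{eq:w} with the enlarged index set. We can dominate $|g|$ by a weight for
which $\om_0$ has compact support. For $s<r$ and fixed $z$, the distance from
$z+X_s$ to $x_v$ tends to infinity. By Lemma~\ref{lem:var}(i), the fields
$g_\circ$ and $u_{K\cup\circ}$, $K\subset J$, tend to zero at $(s,z+X_s)$.

Every source in the equation for $w_{I\cup\circ}$ contains one of these fields, or
a factor $w_{K\cup\circ}$ with $K\subsetneq I$. Induction and Lemma~\ref{lem:lin}
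give $D_{g_\circ}w_I(r,y)\to0$ in $L^2$. If $F=H_k(W(h_g))$, where $H_k$ is the
monic Hermite polynomial of degree $k\ge1$, integration by parts yields
\[
\E[F^vw_I(r,y)]=\E\big[H_{k-1}(W(h_{g_\circ}))\,D_{g_\circ}w_I(r,y)\big]
\longrightarrow0 .
\]
Such variables span a dense subspace of the centered variables in $L^2$, and
$w_I$ is tame.
\end{proof}

\begin{lemma}\label{lem:mean}
There is $c>0$ such that
\[
\lim_{\tau\to0}\limsup_{v\to\infty}
\big|\tau^{-q-1}\E[w_J(t,0)]-c\,\mathbf e\big|=0 .
\]
\end{lemma}

\begin{proof}
Fix $(r,y)$ with $r<t$. Then $u_0(x_v+\cdot)\to z_0$, and for $a\in J_l$,
\[
e^{-\ii\xi_a\cdot x_v}g_a(s,x_v+z)\longrightarrow
\chi_l(r)\,c_a(s)e^{\ii\xi_a\cdot z}.
\]
Both limits are bounded and pointwise. Put
$\chi_K=\prod_l\chi_l^{|K\cap J_l|}$. Lemma~\ref{lem:var}(ii) gives, in every
$L^p$,
\[
\partial_Kf'(u)(r,x_v)=e^{\ii\xi_K\cdot x_v}\chi_K(r)
\big(\partial_Kf'(U)(r,0)\big)^v+o(1),
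\]
where the derivative on the right is along the plane waves. The same holds for
$\si_i$. Moreover $g_a(r,x_v)\to0$, because $c_a$ and $\chi_l$ have disjoint
supports.

Take expectations in \eqref{eq:w} and use Lemma~\ref{lem:decor}. The means
$M_I=\E w_I$ satisfy
\begin{multline*}
\cl M_I=A(r)M_I+\sum_{\emptyset\ne K\subset I}
e^{\ii\xi_K\cdot(y+X_r)}\chi_K(r)B_K(r)M_{I\setminus K}\\
+e^{\ii\xi_I\cdot(y+X_r)}\chi_0(r)\chi_I(r)\,b_{I,i}(r)+R_I ,
\end{multline*}
where $R_I\to0$ boundedly and almost everywhere. By Lemma~\ref{lem:lin} we may
discard $R_I$.

Expand $M_J$ by Duhamel's formula around $\cl-A(r)$. The expansion is finite.
Since $\chi_K=0$ when $K$ meets two of the $J_l$, each term has at least one time
integral in each window. Terms with two integrals in one window are
$O(\tau^{q+2})$, uniformly in $v$. The only other term uses $b_{J_0,i}$ in window
$0$ and $B_{J_l}$ in window $l$. Its phases do not depend on $v$, by
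\eqref{eq:perp}. The heat semigroup multiplies a plane wave by a positive number.
So this term equals $\tau^{q+1}(c\,\mathbf e+o(1))$ at $(t,0)$ as $\tau\to0$, with
$c>0$.
\end{proof}

We can now prove the main result of this section.

\begin{proof}[Proof of Proposition~\ref{prop:range}]
One inclusion is the hypothesis. Let $\Pi$ be the orthogonal projection on
$\ker\Gamma$, and let $\iota_j$ be the inclusion of the $j$th factor $\R^n$. We
prove by induction on $j$ that $\Pi\iota_jE_{t_j}=0$ almost surely.

We have $\Pi D_{g_*}\mathbf u=0$. By the hypothesis and the induction assumption,
the first $j-1$ blocks can be removed from this identity. Thus
\[
\Pi V=0,\qquad\text{where}\quad V=\sum_{k\ge j}\iota_ku_*(t_k,x_k).
\]
Write $D_I=\prod_{a\in I}D_{g_a}$. Our labeling ensures that
$\om_v(t_k,x_k)\to0$ for $k>j$. By Lemma~\ref{lem:var}(i),
$D_IV=\iota_jw_I(t,0)+o(1)$ in every $L^p$, for all $I\subset J$.

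For $\alpha>0$, let $\Omega_\alpha$ be the event that $\Gamma$ has no eigenvalue
in $(0,\alpha)$. Take $\psi\in C_c^\infty(-\alpha,\alpha)$ with $\psi(0)=1$. The
matrix $\psi(\Gamma)$ belongs to $\D^\infty$ and equals $\Pi$ on $\Omega_\alpha$.
Applying locality repeatedly to $\psi(\Gamma)V$, we find that almost surely on
$\Omega_\alpha$,
\begin{equation}\label{eq:leib}
\Pi D_JV=-\sum_{\emptyset\ne I\subset J}D_I\psi(\Gamma)\,D_{J\setminus I}V .
\end{equation}
The controls $g_a$, $a\in J$, are supported in
$\{\theta\cdot y\ge v(t-r_q-\tau)\}$, so they tend to zero boundedly and
pointwise. By Lemma~\ref{lem:var}(ii), $Du_I(t_k,x_k)\to0$ for $I\neq\emptyset$.
Hence $D_I\Gamma$ and $D_I\psi(\Gamma)$ tend to zero in every $L^p$, and
\eqref{eq:leib} gives
\[
\mathbf 1_{\Omega_\alpha}\Pi\iota_jw_J(t,0)\longrightarrow0\quad\text{in }L^2 .
\]
Lemma~\ref{lem:decor} at $(t,0)$ says that $w_J(t,0)-\E w_J(t,0)\to0$ weakly in
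$L^2$. So $\Pi\iota_j$ annihilates each limit point of $\E w_J(t,0)$, almost
surely on $\Omega_\alpha$. Let $\alpha\to0$ and then $\tau\to0$ along sequences.
Lemma~\ref{lem:mean} gives $\Pi\iota_j\mathbf e=0$ almost surely. Finitely many
such vectors $\mathbf e$ span $E_t$.
\end{proof}

\section{Characterization of absolute continuity}\label{sec:dich}

In the full convention, the spaces $E_t$ turn out to carry all the randomness of
$U$. This leads to our first theorem.

\begin{theorem}\label{thm:dich}
Let Assumptions~\ref{as:noise}--\ref{as:init} hold, with $d\ge2$ and isotropic
noise. Let $H_t$ be the smallest affine subspace of $\R^n$ which contains
$U(t,0)$ almost surely.
\begin{enumerate}[wide,labelindent=0pt,label=\emph{(\roman*)}]
\item If $u_0\equiv z_0$, the law of $\mathbf u$ is absolutely continuous with
respect to Lebesgue measure on $H_{t_1}\times\dots\times H_{t_{j_*}}$. In
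particular \eqref{eq:dich} holds.
\item If $H_{t_j}=\R^n$ for all $j$, then $\mathbf u$ has a density for every
$u_0$ as in Assumption~\ref{as:init}.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the full convention, and first show that almost surely
\begin{equation}\label{eq:fluct}
f'(U(r,y))-A(r)\in\ca_r,\qquad\si_i(U(r,y))\in\Sigma_r .
\end{equation}
By stationarity we may take $y=0$. Let $\ell$ be a linear form which vanishes on
$\ca_r$, and set $F=\ell(f'(U(r,0)))$. Then $\E[\partial_JF]=0$ for every nonempty
family of plane waves supported in $(0,r)$. Each $\vp\in C_c^\infty(\R^d)$ is a
bounded pointwise limit of combinations of exponentials. By
Lemma~\ref{lem:var}(ii), the identity extends to controls $c(s)\vp(y)$. By
density, $\E[D^jF]=0$ for all $j\ge1$, so $F$ is constant. This proves the first
claim. The second is proved in the same way.

Next we show that $DU(r,y)\in E_r\otimes\ch$. Suppose that this holds up to time
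$s_k$. For $r\in[s_k,s_{k+1}]$ put $\pi_r=\pi\Phi(0,r)$, where $\pi$ is the
orthogonal projection whose kernel is the value of $\Phi(0,r)E_r$ on
$(s_k,s_{k+1}]$. By \eqref{eq:inv} and \eqref{eq:fluct}, we have $\pi_r\si(U)=0$
inside this interval. So $\cl(\pi_rU)=\pi_r(f(U)-A(r)U)$, and
\[
\cl(\pi_rDU)=\pi_r\big(f'(U)-A(r)\big)DU .
\]
The matrix $f'(U)-A(r)$ preserves $E_r$. Hence the norm of the right side is at
most $C(1+|f'(U)|)\,|\pi_rDU|$. Also $\pi_rDU=0$ at time $s_k$. In case (a),
Gronwall's lemma gives $\pi_rDU=0$.

In case (b) we argue pathwise. By tameness, \eqref{eq:holder} and Kolmogorov's
criterion, $|f'(U)|$ and $|DU|_\ch$ are at most $C(1+|y|)$, with $C$ random.
Iterating the mild inequality $k'$ times bounds $|\pi_rDU(r,y)|$ by
\begin{equation}\label{eq:iter}
\frac{C^{k'+1}}{k'!}\,\mathbf E\sup_{s\le T}(1+|y+\mathsf B_s|)^{k'+1},
\end{equation}
where $\mathbf E$ averages over an auxiliary Brownian motion $\mathsf B$. This
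tends to zero as $k'\to\infty$.

We conclude that $U(t,x)\in\E[U(t,0)]+E_t$ almost surely. By
Proposition~\ref{prop:range}, the Malliavin matrix of $\mathbf u$ is invertible on
$\prod_jE_{t_j}$. So $\mathbf u$ has a density on the product of these affine
spaces. In particular $H_t=\E[U(t,0)]+E_t$, which proves (i). In case (ii) we have
$E_{t_j}=\R^n$, and Proposition~\ref{prop:range} applies to every $u_0$.
\end{proof}

\begin{example}\label{ex:Lp}
Absolute continuity cannot be improved in Theorem~\ref{thm:dich}. Take
$\Lambda=|x|^{-\beta}$, $n=2$, $m=1$, $z_0=0$, $\si_1=(1,0)$ and $f=(0,h(z_1))$.
Here $h$ is smooth, $0\le h\le1$, $h=0$ on $(-\infty,1]$ and $h=1$ on
$[2,\infty)$. By \eqref{eq:fluct}, $E_t=\R^2$, so $U(t,0)$ has a density.

Fix $\alpha>0$ with $2\alpha+\beta<2$. For large $L$, Kolmogorov's criterion shows
that with probability at least $1/2$ the first component satisfies
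\[
|U^1(r,y)|\le(L^\alpha r)^{\eta/8}\le1+L^\alpha r,\qquad r\le t,\ |y|\le L .
\]
Shift the noise by $-2L^\alpha\vp(y/L)$, where $\vp\in C_c^\infty$ has values in
$[0,1]$ and equals one on the ball of radius two. The squared norm of this shift
is $CL^{2\alpha+\beta}$. By the Cameron--Martin theorem, we have
$-CL^\alpha\le U^1\le1$ on the same set with probability at least
$\frac14\exp(-CL^{2\alpha+\beta})$. On that event $0\le U^2(t,0)\le Ce^{-cL^2}$.
H\"older's inequality now excludes a density in $L^p(\R^2)$ for any $p>1$.
\end{example}

\section{Existence of a density under the bracket condition}\label{sec:hor}

In this section the dimension is arbitrary and the noise need not be isotropic.

\begin{theorem}\label{thm:hor}
Let Assumptions~\ref{as:noise}--\ref{as:init} hold.
\begin{enumerate}[wide,labelindent=0pt,label=\emph{(\roman*)}]
\item If \eqref{eq:H} holds, then $\mathbf u$ has a density.
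\item If $f$ and $\si$ are real analytic and \eqref{eq:H} fails, then for each $t$
the variable $U(t,x)$ lies almost surely in a deterministic affine hyperplane.
\end{enumerate}
\end{theorem}

We use the restricted convention, and our aim is to prove that $E_t=\R^n$. We must
exclude that a nonconstant function of $U$ is invisible at total frequency zero.
We do so at small times, where $U$ is close to a polynomial system.

\subsection{Nilpotent approximation}
Let $\dot z=f(z)$ with $z(0)=z_0$, and $\dot\Psi=f'(z)\Psi$ with
$\Psi(0)=\mathrm{Id}$. The field $\ze=\Psi(r)^{-1}(U-z(r))$ solves
$\cl\ze=F(r,\ze)+S(r,\ze)\dw$ with $\ze(0)=0$, where
\[
F=\Psi^{-1}\big[f(z+\Psi\ze)-f(z)-f'(z)\Psi\ze\big],\qquad
S_i=\Psi^{-1}\si_i(z+\Psi\ze).
\]
Primes denote derivatives in $\ze$. Note that $F(r,0)=0$ and $F'(r,0)=0$.

Fix an integer $N\ge1$ and set $T_0=\{0\}$. Define $T_k$ recursively as the span
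of the following vectors, where $e_l\in T_{k_l}$ and $a,j\ge0$:
\begin{equation}\label{eq:flag}
\begin{aligned}
&\partial_r^aS_i^{(j)}(0,0)(e_1,\dots,e_j),&&1+Na+k_1+\dots+k_j\le k,\\
&\partial_r^aF^{(j)}(0,0)(e_1,\dots,e_j),&&N+Na+k_1+\dots+k_j\le k .
\end{aligned}
\end{equation}

\begin{lemma}
Under \eqref{eq:H} we have $T_{k_*}=\R^n$ for some $k_*$.
\end{lemma}

\begin{proof}
Let $T_\infty=\bigcup_kT_k$. Call a field $Y(r,\ze)$ tangent if all the maps
$\partial_r^aY^{(j)}(0,0)$ send $T_\infty^j$ into $T_\infty$. The fields $F$ and
$S_i$ are tangent. Tangency is preserved by $\partial_r$ and by
$(Y,Z)\mapsto Y'Z$. The change $X\mapsto\tilde X=\Psi^{-1}X(z+\Psi\ze)$ sends
$X'Y$ to $\tilde X'\tilde Y$, and $[f,X]$ to
$\partial_r\tilde X+\tilde X'F-F'\tilde X$. So $\tilde X$ is tangent for every
$X\in\cw$, and $\cw(z_0)\subset T_\infty$.
\end{proof}

We assume \eqref{eq:H} until the proof of Theorem~\ref{thm:hor}(ii). Let $V_k$ be
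the orthogonal complement of $T_{k-1}$ in $T_k$, and denote components in $V_k$ by
a subscript $[k]$. Give degree $k$ to the coordinates of $V_k$ and degree $N$ to
$r$. Let $\Theta_\ep$ act on $V_k$ as multiplication by $\ep^k$.

By \eqref{eq:flag}, the Taylor series of $S_{[k]}$ has only monomials of degree at
least $k-1$, and that of $F_{[k]}$ only monomials of degree at least $k-N$. Let
$S^0_{[k]}$ and $F^0_{[k]}$ be the parts of exactly these degrees. Their
coefficients span $V_k$, and they depend only on $r$ and on components of lower
degree. The rescaled coefficients
\[
F^\ep=\ep^N\Theta_\ep^{-1}F(\ep^Nr,\Theta_\ep\ze),\qquad
S^\ep=\ep\,\Theta_\ep^{-1}S(\ep^Nr,\Theta_\ep\ze)
\]
converge to $F^0$ and $S^0$, locally uniformly with all derivatives. Set
$\ze^\ep(r,y)=\Theta_\ep^{-1}\ze(\ep^Nr,\ep^{N/2}y)$.

\begin{lemma}\label{lem:scale}
The following hold on bounded time intervals as $\ep\to0$.
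\begin{enumerate}[wide,labelindent=0pt,label=\emph{(\roman*)}]
\item Let $N\eta>2$. Fix controls $g_a$, and apply to $U$ the controls
$\ep^{1-N}g_a(\ep^{-N}s,\ep^{-N/2}y)$. Then each $\partial_I\ze^\ep$ is tame. It
converges in every $L^p$ to the corresponding derivative of the solution of
\begin{equation}\label{eq:nil}
\cl\ze^0=F^0(r,\ze^0)+S^0(r,\ze^0)\,g,\qquad\ze^0(0)=0,\qquad
g=\textstyle\sum_a\lambda_ag_a .
\end{equation}
\item Let the noise be space-time white with $d=1$, let $\si$ be constant and
$N=4$. Then $\ze^\ep$ converges in law, locally uniformly, to the solution of
\begin{equation}\label{eq:nilW}
\cl\ze^0=F^0(r,\ze^0)+S^0(r)\dw,\qquad\ze^0(0)=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $O(\ep^k)$ for a field such that all its $\partial_I$, $I=\emptyset$
included, are $\ep^k$ times a tame family on the time interval $[0,C\ep^N]$. On
this interval, the drift convolution gains a factor $\ep^N$, and convolution
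against a rescaled control gains $\ep$. The stochastic convolution gains
$\ep^{N\eta/2}=o(\ep)$ in case (i), and $\ep$ in case (ii).

We claim that $\ze_{[j]}=O(\ep^{j\wedge k})$ for all $j$ and $k$. For $k=0$ this
follows from \eqref{eq:var} and Lemma~\ref{lem:lin}. Suppose that it holds for
$k$. By Taylor's formula, $S_{[j]}$ is a finite sum of monomials of degree at
least $j-1$, multiplied by smooth functions whose derivatives grow polynomially.
Hence $S_{[j]}(r,\ze)=O(\ep^{(j-1)\wedge k})$. Likewise
$F_{[j]}(r,\ze)=O(\ep^{(j-N)\wedge k})$. The mild equation now gives the claim for
$k+1$.

Thus the $\partial_I\ze^\ep$ are tame. We have
$\cl\ze^\ep=F^\ep(r,\ze^\ep)+S^\ep(r,\ze^\ep)(g+\dw^\ep)$ for a rescaled noise
$\dw^\ep$. Replacing $F^\ep,S^\ep$ by $F^0,S^0$ produces errors of order $\ep$. In
case (i) the stochastic term tends to zero. In case (ii), $\dw^\ep$ is again a
white noise. The limit system is triangular, so convergence follows one component
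at a time. In case (ii) it is locally uniform by \eqref{eq:holder}.
\end{proof}

\subsection{Absence of polynomial constraints}
We start with an algebraic observation.

\begin{lemma}\label{lem:alg}
Let $\cn$ be an $\R[r]$-module of polynomial curves $r\mapsto e(r)\in\R^n$.
Suppose that for all $z\in\R^n$ it contains the curves $S_i^0(\cdot,z)$ and is
stable under $e\mapsto(F^0)'(\cdot,z)e-\dot e$. Then $\cn$ contains all constant
curves.
\end{lemma}

\begin{proof}
Taking $z=0$ shows that $\cn$ is stable under differentiation. Being a module, it
contains the coefficients of each of its elements. So it contains the coefficients
of $S^0$, and those of $(F^0)'e$ for every constant $e\in\cn$. The coefficient of a
monomial of $F^0$ or $S^0$ lies in a single $V_k$. Each monomial of $F^0_{[k]}$
contains a coordinate of degree less than $k$. By induction, $V_k\subset\cn$ for
all $k$.
\end{proof}

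Consider \eqref{eq:nil} in one space dimension. Let $\cx=C_0\cap L^1(\R;\R^n)$,
with the sum of the two norms. Let $\crr_r\subset\cx$ be the set of states
$\ze^0(r,\cdot)$ obtained when $g$ is a finite sum of real products $c(s)\vp(y)$,
with $c\in C_c^\infty((0,r);\R^m)$ and $\vp\in C_c^\infty(\R)$. We shall use the
adjoint equation along a trajectory $\ze^0$,
\begin{equation}\label{eq:adj}
-\partial_r\rho=\tfrac12\partial_y^2\rho+(F^0)'(r,\ze^0)^{\top}\rho .
\end{equation}
If $\rho$ is a continuous solution and $e$ is a polynomial curve, applying
$\partial_r+\frac12\partial_y^2$ to $\rho\cdot e$ shows that
\begin{equation}\label{eq:step}
\rho\cdot e\equiv0\quad\Longrightarrow\quad
\rho\cdot\big((F^0)'(r,\ze^0)e-\dot e\big)\equiv0 .
\end{equation}

\begin{proposition}\label{prop:zar}
A continuous polynomial $Q:\cx\to\R$ which vanishes on $\crr_r$ for some $r>0$ is
identically zero.
\end{proposition}

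\begin{proof}
Define the degree of $Q$ as the largest degree in $\lambda$ of
$Q(\Theta_\lambda\psi)$, $\psi\in\cx$. Suppose that the claim fails. Choose a
counterexample $(Q,r)$ of minimal degree among all $r>0$. This degree is positive.

Let $\cs_{r,s}$ be the flow of \eqref{eq:nil} with $g=0$. It is a continuous
polynomial map of $\cx$, and its component in $V_k$ has degree at most $k$. For
$0<s<r$, the polynomial $Q_s=Q\circ\cs_{r,s}$ therefore has degree at most
$\deg Q$. It vanishes on $\crr_s$.

The gradient $\rho_s(\psi)$ of $Q_s$ is the value at time $s$ of the solution of
\eqref{eq:adj} along $\cs_{\cdot,s}\psi$. The terminal datum is
$dQ(\cs_{r,s}\psi)$, which is the sum of a finite measure and a bounded function.
So $\rho_s(\psi)$ is a continuous function of $y$. If $\psi_k\to\psi$ boundedly
and in $L^1$, the trajectories stay bounded and converge in $\cx$ at all times
after $s$. Duhamel's formula then gives
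\begin{equation}\label{eq:spike}
\rho_s(\psi_k)(y)\longrightarrow\rho_s(\psi)(y),\qquad y\in\R .
\end{equation}

Differentiate the identity $Q_s(\ze^0(s,\cdot))=0$ with respect to $g$ in the
direction $c\,\vp$, and let $c$ concentrate just before time $s$. We find that the
polynomial
\[
\psi\longmapsto\int\vp(y)\,\rho_s(\psi)(y)\cdot S_i^0(s,\psi(y))\,dy
\]
vanishes on $\crr_s$. Its degree is less than $\deg Q$, because $S^0_{[k]}$ has
degree at most $k-1$. By minimality it is zero. So
$\rho_s(\psi)(y)\cdot S_i^0(s,\psi(y))=0$ for all $\psi\in\cx$ and all $y$.

Given $z\in\R^n$, modify $\psi$ on shrinking neighborhoods of $y$ so that it takes
the value $z$ at $y$. By \eqref{eq:spike}, $\rho_s(\psi)(y)\cdot S_i^0(s,z)=0$.

Let $\cn$ be the module of polynomial curves $e$ with
$\rho_s(\psi)(y)\cdot e(s)=0$ for all $s,\psi,y$. We have shown that it contains
the $S_i^0(\cdot,z)$. If $e\in\cn$, apply \eqref{eq:step} to
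$s'\mapsto\rho_{s'}(\cs_{s',s}\psi)$, and evaluate at $s'=s$. The same
modification of $\psi$ shows that $(F^0)'(\cdot,z)e-\dot e\in\cn$. By
Lemma~\ref{lem:alg}, $\rho_s\equiv0$. Thus $Q_s\equiv Q_s(0)=0$. Letting
$s\uparrow r$ gives $Q=0$, a contradiction.
\end{proof}

The next lemma replaces \eqref{eq:fluct}. We write $O(r^\infty)$ for a quantity
which is $O(r^K)$ for every $K$.

\begin{lemma}\label{lem:flat}
For small $r>0$, let $h_r:\R^n\to\R$ be smooth, with polynomial bounds on all
derivatives that are uniform in $r$. Suppose that
$\E[\partial_Jh_r(\ze)(r,0)]=0$ for every family $J$ of plane waves supported in
$(0,r)$ with $\xi_J=0$, the empty family included. Then
$h_r^{(j)}(0)=O(r^\infty)$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Take $N>2/\eta$. Suppose that $|h_r^{(j)}(0)|\ge\ep^K$ along a sequence
$r=\ep^N\to0$, for some integers $j,K\ge1$. Let $p_\ep$ be the Taylor polynomial
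of $h_r\circ\Theta_\ep-h_r(0)$ of order $K'=K+jk_*$. The largest modulus $c_\ep$
of its coefficients is at least $c\,\ep^{K'}$. Along a subsequence, $p_\ep/c_\ep$
converges to a polynomial $p\ne0$ with $p(0)=0$.

The Taylor remainder, evaluated at $\ze^\ep$, is of order $\ep^{K'+1}$ together
with all its $\partial_J$. So Lemma~\ref{lem:scale}(i) gives
$\partial_Jp(\ze^0)(1,0)=0$ whenever $\xi_J=0$. Restrict to frequencies on the
first axis, so that \eqref{eq:nil} is one dimensional. For fixed $c_a$, call this
derivative $\mathsf b(\xi)$. It is a bounded continuous function of the
frequencies. For controls $c_a(s)\vp_a(y)$, Fourier inversion gives
\[
\partial_Jp(\ze^0)(1,y)=C\int e^{\ii\xi_Jy}\,\mathsf b(\xi)
\prod_{a\in J}\hat\vp_a(\xi_a)\,d\xi .
\]
The integral of the left side in $y$ is a multiple of the integral of
$\mathsf b\prod\hat\vp_a$ over $\{\xi_J=0\}$, which is zero. Hence all derivatives
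at the origin of the polynomial $g\mapsto\int p(\ze^0(1,y))dy$ vanish. So
$Q(\psi)=\int p(\psi(y))dy$ vanishes on $\crr_1$. Proposition~\ref{prop:zar}
gives $Q=0$, and thus $p=0$, a contradiction.

The case $j=0$ follows from Taylor's formula, since $\E[h_r(\ze(r,0))]=0$ and
$\|\ze(r,0)\|_p\le Cr^{\eta/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hor}]
(i) Let $E$ be the value of $\Phi(0,r)E_r$ for small $r$. Take $\ell\perp E$ and
$e\in E$. By \eqref{eq:inv}, Lemma~\ref{lem:flat} applies to the following
functions of $\ze$:
\[
\ell\cdot\Phi(0,r)\si_i(z+\Psi\ze),\qquad
\ell\cdot\Phi(0,r)\big(f'(z+\Psi\ze)-A(r)\big)\Phi(r,0)e .
\]
The matrix $K(r)=\Phi(0,r)\Psi(r)$ solves
\[
\dot K=\Phi(0,r)\big(f'(z(r))-A(r)\big)\Phi(r,0)\,K,\qquad K(0)=\mathrm{Id}.
\]
By the case $j=0$ of the lemma, the generator preserves $E$ up to $O(r^\infty)$.
So do $K$ and $K^{-1}$. We may therefore replace $\Phi(r,0)$ by $\Psi(r)$, and
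$A(r)$ by $f'(z(r))$. This yields, for all $j\ge0$,
\[
\ell\cdot S_i^{(j)}(r,0)=O(r^\infty),\qquad
\ell\cdot F^{(j+1)}(r,0)(e,\cdot,\dots,\cdot)=O(r^\infty).
\]
These functions are smooth in $r$, so all their derivatives vanish at $r=0$.
Recall that $F(r,0)=0$. Induction in \eqref{eq:flag} now shows that $T_k\subset E$
for all $k$. Hence $E=\R^n$, and $E_t=\R^n$ for all $t>0$.
Proposition~\ref{prop:range} shows that $\Gamma$ is almost surely invertible.

(ii) Set $E=\cw(z_0)$. A direct computation gives
\[
f''(X,Y)=[f,Y'X]-[f,Y]'X-Y'[f,X].
\]
By the Leibniz rule and induction, $\cw$ therefore contains
$f^{(j)}(X_1,\dots,X_j)$ for $j\ge2$ and $\si_i^{(j)}(X_1,\dots,X_j)$ for
$j\ge0$, whenever $X_l\in\cw$.

For $X\in\cw$, the derivatives at $r=0$ of $\Psi(r)^{-1}X(z(r))$ are iterated
brackets with $f$, evaluated at $z_0$. By analyticity these curves stay in $E$.
For small $r$ they span $E$. So $F^{(j)}(r,0)$ and $S_i^{(j)}(r,0)$ send $E^j$
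into $E$ for small $r$. By analyticity again, $F$ and $S_i$ send $[0,T]\times E$
into $E$.

Let $\pi$ be the orthogonal projection on $E^\perp$. In case (a) we get
$|\pi F|+|\pi S|\le C|\pi\ze|$, and Gronwall's lemma gives $\pi\ze=0$. In case (b)
we have $\pi S=0$ and $|\pi F|\le C(1+|\ze|)^C|\pi\ze|$. The iteration
\eqref{eq:iter} gives the same conclusion. Thus $U(t,x)\in z(t)+\Psi(t)E$.
\end{proof}

\begin{example}\label{ex:per}
Assumption~\ref{as:init} cannot be relaxed to boundedness of $u_0$. Let $n=m=2$,
$f(z)=z/2$ and $\si_i(z)=\tanh(|z|^2-1)e_i$. On the unit circle $[f,\si_i]=e_i$,
so the parabolic H\"ormander condition holds at every point. Yet the deterministic
function $u(t,x)=(\cos x_1,\sin x_1)$ solves \eqref{eq:spde}.
\end{example}

\section{Smoothness of the density}\label{sec:smooth}

Our last theorem gives the full conclusion of H\"ormander's theorem for additive
white noise.

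\begin{theorem}\label{thm:smooth}
Let $d=1$ and let the $\dw^i$ be space-time white noises. Let
Assumption~\ref{as:coef}\emph{(a)} hold with $\si$ constant, and let
$u_0\equiv z_0$. If \eqref{eq:H} holds, then $\mathbf u$ has a $C^\infty$ density.
\end{theorem}

\subsection{Strategy}
For a unit vector $\beta=(\beta_j)\in(\R^n)^{j_*}$ we have
\begin{equation}\label{eq:gram}
\beta\cdot\Gamma\beta=\int_0^T\!\!\int_\R|\si^\top\rho|^2\,dy\,ds ,
\end{equation}
where $\rho$ vanishes after the last $t_j$ and solves, path by path,
\begin{equation}\label{eq:rho}
-\partial_s\rho=\tfrac12\partial_y^2\rho+f'(U)^\top\rho
+\sum_j\beta_j\delta_{(t_j,x_j)} .
\end{equation}
We first find an interval on which $\rho(0,\cdot)$ is not small. A Liouville
theorem then shows that $\si^\top\rho$ cannot be much smaller than $\rho$ in a
typical small box based on that interval. There are many nearly independent boxes,
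so the probability that all of them fail is very small.

\begin{lemma}\label{lem:back}
There are deterministic $c,R>0$ with the following property. For every $\beta$ and
every realization, $|\rho(0,\cdot)|\ge c$ on some subinterval of $[-R,R]$ of
length $c$.
\end{lemma}

\begin{proof}
Replace $f'(U)$ in \eqref{eq:rho} by any measurable $a$ with
$|a|\le\|f'\|_\infty$. The solutions are bounded by
$C\sum_jG_{t_j-s}(x_j-y)$, and they are equicontinuous away from the poles. Thus
$\rho(0,\cdot)\in C_0$ depends continuously on $(a,\beta)$, for the weak$^*$
topology on $a$. It therefore ranges over a compact set. It suffices to show that
this set does not contain zero.

We use backward uniqueness \cite{LM}: an $L^2$ solution of a heat system with
bounded potential which vanishes at its final time vanishes identically. If
$\rho(0,\cdot)=0$, then $\rho=0$ before the first $t_j$. Just after that time
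$\rho$ is a function, so the Dirac masses at that time vanish, and so does this
function. Repeating the argument gives $\beta=0$.
\end{proof}

\subsection{A Liouville theorem}
From now on $N=4$, and $\ze^0$ solves \eqref{eq:nilW} on $[0,\infty)\times\R$.

\begin{proposition}\label{prop:liou}
Almost surely, the only solution of \eqref{eq:adj} on $[0,\infty)\times\R$ which
has polynomial growth and satisfies $(S^0)^\top\rho\equiv0$ is $\rho=0$.
\end{proposition}

\begin{proof}
We may fix the growth exponent. Let $Z$ be the Gaussian convolution in
\eqref{eq:nilW}. It takes values in a separable Banach space of continuous
functions with a polynomial weight. Fix $s>0$. Then $\ze^0(s,\cdot)$ is a
continuous polynomial of $Z$, with values in the space $\cx'$ of continuous
functions that are $o(|y|^K)$, for a large $K$. After time $s$ the trajectory is a
continuous polynomial of $\psi=\ze^0(s,\cdot)$ and of the independent field
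$Y(r)=Z(r)-P_{r-s}Z(s)$. We fix $Y$ and regard $\psi\in\cx'$ as a variable.

\emph{Step 1: a finite dimensional family.} On functions of a given polynomial
growth on $[s,\infty)\times\R$, the operator $-\partial_r-\frac12\partial_y^2$ has
a continuous right inverse, with values in functions of polynomial growth. To
construct it, start from the kernel $G_{r'-r}(y'-y)\mathbf 1_{r'>r}$. On
$\{r'-s+y'^2\ge1\}$, subtract its Taylor polynomial in $(r,y)$ at $(s,0)$, of high
parabolic order. Homogeneity of the kernel makes the integral converge.

By interior estimates, a backward caloric function of polynomial growth on this
region is a polynomial of bounded degree. We solve the triangular system
\eqref{eq:adj} from the highest component down. This gives a finite dimensional
space $\cp$ and solutions $\rho_p(\psi)$, linear in $p\in\cp$, which include all
solutions with the fixed growth. For each $y$, the value $\rho_p(\psi)(s,y)$ is a
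continuous polynomial of $\psi$. By dominated convergence it obeys
\eqref{eq:spike} under bounded modifications of $\psi$ on shrinking intervals.

\emph{Step 2: generic rank.} For a polynomial vector field $X$ on $\R^n$, let
\begin{align*}
\cp_1(\psi)&=\{p:\ \rho_p(\psi)(s,y)\cdot X(\psi(y))=0\text{ for all }y\},\\
\cp_2(\psi)&=\{p:\ \rho_p(\psi)(s,y)\cdot X(z)=0\text{ for all }y,z\}
\subset\cp_1(\psi).
\end{align*}
Let $n_1,n_2$ be their minimal dimensions over $\psi\in\cx'$. Choose $\psi$ and
finitely many pairs $(y_l,z_l)$ whose conditions cut out a space of dimension
$n_2$. By continuity we may take the $y_l$ distinct. Modify $\psi$ on small
intervals so that $\psi(y_l)=z_l$. By \eqref{eq:spike} the rank does not decrease.
Hence $n_1\le n_2$.

There is a nonzero continuous polynomial $Q$ on $\cx'$, namely a minor at finitely
many points, such that $Q(\psi)\ne0$ implies $\dim\cp_1(\psi)=n_1$. Since $\cx$ is
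dense in $\cx'$, Proposition~\ref{prop:zar} shows that $Q$ does not vanish on
$\crr_s$. So the polynomial $Z\mapsto Q(\ze^0(s,\cdot))$ is not zero on the
support of $Z$. The zero set of a polynomial has Gaussian measure zero or one
\cite[Section 5.10]{Bo}. Thus almost surely, at $\psi=\ze^0(s,\cdot)$,
\[
\dim\cp_1(\psi)=n_1\le n_2\le\dim\cp_2(\psi),\qquad\text{so that}\qquad
\cp_1(\psi)=\cp_2(\psi).
\]

\emph{Step 3: conclusion.} Let $\cn$ be the module of deterministic polynomial
curves $e$ such that, almost surely, $\rho\cdot e\equiv0$ for every $\rho$ as in
the statement. It contains the $S_i^0$. Let $e\in\cn$. We use \eqref{eq:step}, and
then Step 2 at each rational $s$ with $X(z)=(F^0)'(s,z)e(s)-\dot e(s)$. By
continuity in $s$, we get $(F^0)'(\cdot,z)e-\dot e\in\cn$ for all $z$.
Lemma~\ref{lem:alg} finishes the proof.
\end{proof}

\subsection{Lower bound on the Malliavin matrix}
Set $M=5k_*$ and $Q_k=[0,16^k]\times[-4^k,4^k]$. Let $\cg_L$ be the set of pairs
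$(a,S)$ of continuous matrix fields on $Q_L$ with the following property. Every
solution of $-\partial_r\varrho=\frac12\partial_y^2\varrho+a^\top\varrho$ on $Q_L$
such that
\begin{equation}\label{eq:doub}
\sup_{Q_0}|\varrho|=1,\qquad\sup_{Q_k}|\varrho|\le2^{Mk}\quad(1\le k\le L)
\end{equation}
satisfies $\int_{Q_L}|S^\top\varrho|^2\ge1/L$. For $x\in\R$, put
\[
a^{\ep,x}(r,y)=\ep^4\,\Theta_\ep^{-1}F'\big(\ep^4r,\ze(\ep^4r,x+\ep^2y)\big)
\Theta_\ep .
\]
Let $\mathsf d(\ep,x)$ be the uniform distance from $(a^{\ep,x},S^\ep)$ to the
complement of $\cg_L$, capped at one.

\begin{lemma}\label{lem:good}
There are $L$ and $\alpha>0$ such that $\Pro(\mathsf d(\ep,x)>3\alpha)\ge0.9$ for
all $x$ and all small $\ep$.
\end{lemma}

\begin{proof}
Let $a^0=(F^0)'(r,\ze^0)$. Almost surely, $(a^0,S^0)$ is interior to $\cg_L$ for
all large $L$. Otherwise there are arbitrarily large $L$, pairs within $1/L$ of
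$(a^0,S^0)$ on $Q_L$, and solutions which satisfy \eqref{eq:doub} and
$\int_{Q_L}|S^\top\varrho|^2<1/L$. Parabolic estimates hold up to $r=0$, which is
the final time of the backward equation. A subsequence therefore converges locally
uniformly, and its limit contradicts Proposition~\ref{prop:liou}.

Choose $L$ and $\alpha<1/3$ such that $(a^0,S^0)$ is at distance more than
$3\alpha$ from the complement of $\cg_L$ with probability above $0.95$. We
conclude by Lemma~\ref{lem:scale}(ii) and stationarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\delta=2^{-i_0}$ with $i_0$ large. We consider the $i_0$ scales
$\ep=2^{-i}$, $i_0<i\le2i_0$, and the sites $x\in\delta\mathbb Z\cap[-R,R]$.

\emph{Step 1: most scales are good at many sites.} Let $U^x$ be the solution
driven by the noise restricted to $\{|y-x|<\delta/2\}$. These fields are
independent. Up to time $16^L\delta^4$, the convolution of the removed noise is
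$O(\delta^\infty)$ in $L^p$ on $\{|y-x|\le\delta/4\}$, and tame elsewhere. Apply
Lemma~\ref{lem:lin}(ii) with $\om_0=\delta^K+\mathbf 1_{|y-x|>\delta/8}$ and $K$
arbitrary. Interpolating with \eqref{eq:holder} and using Kolmogorov's criterion,
we get
\[
\Big\|\sup_{s\le16^L\delta^4,\ |y-x|\le4^L\delta^2}|U-U^x|(s,y)\Big\|_p
=O(\delta^\infty).
\]
Define $\tilde{\mathsf d}(\ep,x)$ like $\mathsf d(\ep,x)$, with $U^x$ in place of
$U$. The rescaling costs only a fixed power of $\delta$. So
$|\mathsf d-\tilde{\mathsf d}|\le\alpha$ at all scales and sites, outside an event
of probability $O(\delta^\infty)$. In particular
$\Pro(\tilde{\mathsf d}(\ep,x)\le2\alpha)\le1/8$.

By Markov's inequality, with probability at least $3/4$ we have
$\tilde{\mathsf d}(\ep,x)>2\alpha$ for more than half of the scales. These events
are independent for different sites. Hence the following holds outside an event of
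probability $O(\delta^\infty)$: every subinterval of $[-R,R]$ of length $c$
contains a site $x$ at which $(a^{\ep,x},S^\ep)\in\cg_L$ for more than half of the
scales.

\emph{Step 2: one of these scales satisfies \eqref{eq:doub}.} Fix such a
realization and any unit vector $\beta$. Choose such a site $x$ in the interval of
Lemma~\ref{lem:back}. The function
\[
\varrho^\ep(r,y)=\Theta_\ep\Psi(\ep^4r)^\top\rho(\ep^4r,x+\ep^2y)
\]
solves the backward equation with potential $a^{\ep,x}$. Moreover
$(S^\ep)^\top\varrho^\ep=\ep\,\si^\top\rho$ at corresponding points. Let
$\mathsf n(\ep)=\sup_{Q_0}|\varrho^\ep|$. This function is nondecreasing, and for
small $\ep$ and $k\le L$,
\[
c\,\ep^{k_*}\le\mathsf n(\ep)\le C,\qquad
\sup_{Q_k}|\varrho^\ep|\le\mathsf n(2^k\ep).
\]
Call $i$ exceptional if $\mathsf n(2^{k-i})>2^{Mk}\mathsf n(2^{-i})$ for some
$1\le k\le L$. Starting from the largest one, we cover the exceptional indices by
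disjoint intervals $(i-k,i]$, on each of which $\log_2\mathsf n$ varies by more
than $Mk$. The total variation is at most $2k_*i_0+C$. Since $M=5k_*$, at most
$i_0/2$ indices are exceptional.

So there is a scale $\ep\ge\delta^2$ at which $(a^{\ep,x},S^\ep)\in\cg_L$ and
$\varrho^\ep/\mathsf n(\ep)$ satisfies \eqref{eq:doub}. By \eqref{eq:gram} and a
change of variables,
\[
\beta\cdot\Gamma\beta\ge\ep^4\int_{Q_L}|(S^\ep)^\top\varrho^\ep|^2
\ge\frac{\ep^4\,\mathsf n(\ep)^2}{L}\ge c'\delta^{8+4k_*}.
\]
The exceptional event of Step 1 does not depend on $\beta$. Therefore the smallest
eigenvalue of $\Gamma$ is below $c'\delta^{8+4k_*}$ with probability
$O(\delta^\infty)$. It follows that $(\det\Gamma)^{-1}$ has all moments, and the
density of $\mathbf u$ is smooth.
\end{proof}

\end{document}
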